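\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ph}{\widehat p}
\newcommand{\ps}{p_{\mathsf s}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\W}{\mathsf W}
\newcommand{\gh}{\mathfrak g}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\Ber}{Ber}

\title[The random-cluster model on wired Galton--Watson trees]{The Random-Cluster Model on Wired Galton--Watson Trees: Uniqueness and Its Failure}
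\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"aggstr\"om conjectured that the wired random-cluster model on a regular tree has a unique Gibbs measure as soon as the free model is supercritical. This was recently proved by analysing a scalar recursion. We settle the corresponding question for Poisson Galton--Watson trees, where the recursion acts on probability distributions. Let the offspring law have mean $d>1$, and put $\ph:=p/(p+q(1-p))$ and $\ps:=q/(d+q-1)$. If this law is log-concave, or more generally has increasing failure rate, then for every real $q\ge1$ and every $p>\ps$ the wired DLR measure is almost surely unique. The effect of changing a positive-density wired boundary at depth $n$ is at most $(d\ph)^{-n+o(n)}$. Some hypothesis on the offspring law is necessary: for every $q>2$, uniqueness fails at some $p>\ps$ for a law with two atoms.

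It follows that, for all $p>\ps$, the random-cluster model on the Erd\H os--R\'enyi graph $G(n,d/n)$ converges locally to the wired tree measure and has no first-order transition. The main estimate is that every nontrivial fixed point of the distributional recursion is stable, with multiplier at most $1/(d\ph)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph, let $p\in(0,1)$, and let $q\ge1$. The random-cluster model of Fortuin and Kasteleyn~\cite{FK,Grimmett} is the law on $\{0,1\}^E$ given by
\[
    \mu_G(\omega)\propto p^{|\omega|}(1-p)^{|E|-|\omega|}q^{\kappa(\omega)},
\]
where $|\omega|$ counts open edges and $\kappa(\omega)$ counts open clusters. For integer $q$ it is the graphical representation of the ferromagnetic Potts model. On a sparse random graph, a typical edge sees a tree whose distant vertices may be joined through a giant cluster. The relevant local object is therefore the model on a tree with all infinite clusters wired together. Whether this model has one Gibbs measure or several is closely tied to first-order transitions and metastability on the finite graph.

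H\"aggstr\"om~\cite{Haggstrom} studied this question on the regular tree with branching number $d$. For $q>2$ he found an interval of non-uniqueness ending at
\[
    \ps:=\frac{q}{d+q-1},
    \qquad\text{the solution of}\quad d\ph=1,
    \qquad
    \ph:=\frac{p}{p+q(1-p)} ,
\]
and he conjectured that uniqueness holds for every $p>\ps$; see \cite[Conjecture~1.9]{Haggstrom} and \cite[Conjecture~10.97]{Grimmett}. Jonasson~\cite{Jonasson} and Grimmett and Janson~\cite{GJ} proved uniqueness for sufficiently large $p$. Blanca, Gheissari, Park and Zhang~\cite{BGPZ} recently proved the conjecture for all $q>1$. Their proof uses regularity to reduce the tree recursion to one explicit function of one variable.

The threshold $\ps$ is equally meaningful on a Galton--Watson tree of mean offspring $d$, and in particular on the Poisson tree, the local limit of $G(n,d/n)$. Much less is known there. For $q=2$, the GHS inequality makes the recursion concave, which is the basis of the work of Dembo and Montanari~\cite{DM}. For $q>2$ the recursion is neither concave nor convex, and the free energy and local limit are understood at all temperatures in the regular case~\cite{BDS,BB,BBC,DMSS}. For irregular graphs, Dembo, Montanari and Sun~\cite{DMS} obtained the Potts free energy in regions where the free and wired fixed points agree, which leaves the problem of locating those regions. Blanca and Gheissari~\cite{BG} proved uniqueness on general trees at high temperature. Can and van der Hofstad~\cite{CH} treat large external fields and low temperatures, under a sign condition which in zero field requires minimum degree at least three. The low-temperature results for Poisson trees and $G(n,d/n)$ in~\cite{CGGMSZ,GGS} require both $d$ and $q$ to be large.

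Our first result reaches $\ps$ for all $q\ge1$ and all $d>1$. An offspring variable $N$ has \emph{increasing failure rate} if $\Pp(N=k\mid N\ge k)$ is nondecreasing in $k\ge1$. Every log-concave law has this property, including the Poisson, binomial, geometric and deterministic laws.

\begin{theorem*}[Uniqueness above $\ps$, informal]
Let $T$ be a Galton--Watson tree whose offspring law has increasing failure rate and mean $d>1$. Let $q\ge1$ and $p>\ps$. Then, almost surely, $T$ carries exactly one wired DLR measure. Moreover, wiring a fixed positive density of the vertices at depth $n$, rather than all of them, changes the probability that the root reaches the wired set by at most $(d\ph)^{-n+o(n)}$ on average.
\end{theorem*}

The precise statements are Theorem~\ref{thm:dlr} and Corollary~\ref{cor:wsm}. The deterministic case gives a new proof of H\"aggstr\"om's conjecture on the $d$-ary tree. The bound on the rate is attained within the class (Remark~\ref{rem:rate}). One might expect supercriticality of the free model to force uniqueness on every Galton--Watson tree. Our second result shows that it does not.

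\begin{theorem*}[Non-uniqueness above $\ps$, informal]
For every $q>2$ there are an offspring law supported on $\{2,K\}$, for some integer $K$, and a value $p>\ps$, for which the tree almost surely carries at least two wired DLR measures.
\end{theorem*}

This is Theorem~\ref{thm:counter}. The uniqueness proof allows an external field, and it has the following consequence for finite graphs (Theorem~\ref{thm:graphs}).

\begin{theorem*}[Sparse random graphs, informal]
Let $d>1$ and $q\ge1$, and fix a nonnegative external field. For every $p>\ps$, the random-cluster model on $G(n,d/n)$ converges locally to the wired measure on the Poisson tree. Its limiting free energy is continuously differentiable on $(\ps,1)$. The analogous statements hold for configuration models with a log-concave degree distribution.
\end{theorem*}

Thus the Potts model on $G(n,d/n)$ has no first-order transition at inverse temperatures $\beta>\log(1+q/(d-1))$. We do not address the number of transitions at or below $\ps$.

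The passage from the recursion to DLR uniqueness, through boundary conditions with a positive density of wired vertices, follows~\cite{BGPZ}. The new work lies in controlling the fixed points of the recursion without computing them. The stability of a fixed point is decided by the influence that travels along a path of length $n$, with all side branches of the path in place. Write the expected influence as $\ph^{\,n}I_{\mathrm{all}}$, and define $I_{\mathrm{left}}$ in the same way using only the branches to the left of the path. If the boundary is switched on from left to right, the increments at the root telescope, and this gives $I_{\mathrm{left}}\le q(d\ph)^{-n}$. We then prove
\[
    I_{\mathrm{all}}\le I_{\mathrm{left}}^2 .
\]
This combines Harris' inequality, Finner's extension of H\"older's inequality~\cite{Finner}, and a sharp inequality of Carleman type. The last of these is the only place where the failure rate is used. The total influence of generation $n$ is therefore at most $q^2(d\ph)^{-n}$ at \emph{every} nontrivial fixed point. Stable fixed points cannot merge or appear as the parameters vary, so their number is the same as for independent percolation, namely one.

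Section~\ref{sec:prelim} fixes notation and constructs two DLR measures. Section~\ref{sec:messages} sets up the recursion and computes the influence along a path. Section~\ref{sec:halving} contains the inequalities behind the displayed bound. Section~\ref{sec:fixed} classifies the fixed points and deduces weak spatial mixing. Section~\ref{sec:dlr} proves the two results on infinite trees, and Section~\ref{sec:graphs} treats finite graphs.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $q\ge1$ and $r:=q-1$. We write $\preceq$ for stochastic domination.

\subsection{Wired sets and external fields}

For a finite graph $G=(V,E)$, a \emph{wired set} $A\subseteq V$ and a field $B\ge0$, let
\begin{equation}
\label{eq:model}
    \mu_{G,B}^A(\omega)
    :=
    \frac1{Z_{G,B}^A}\,
    p^{|\omega|}(1-p)^{|E|-|\omega|}
    \prod_{C:\,C\cap A=\varnothing}\bigl(1+re^{-B|C|}\bigr),
\end{equation}
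where $C$ runs over the open clusters. We omit $B$ when it is zero, and $A$ when it is empty. Equivalently, add a \emph{ghost} vertex $\gh$, join it to each vertex by an edge of parameter $1-e^{-B}$, and identify $A$ with $\gh$. Then \eqref{eq:model} is the marginal on $E$ of the ordinary random-cluster measure on the enlarged graph.

We use the following standard properties~\cite[Chapters~3 and~4]{Grimmett}. The measure $\mu_{G,B}^A$ is stochastically increasing in $A$ and in $B$. Given all other edges, an edge of $E$ is open with probability between $\ph$ and $p$. The restriction of $\mu_{G,B}^A$ to a subgraph $G'$ dominates $\mu_{G',B}$. It is dominated by $\mu_{G',B}^{A'}$ whenever $A'$ contains all vertices of $G'$ that lie in $A$ or meet an edge outside $G'$.

\subsection{Galton--Watson trees and the threshold}

Let $T$ be a Galton--Watson tree with root $o$ and offspring variable $N$, where $1<d:=\E N<\infty$. The children of each vertex are ordered from left to right. Let $T_n$ be the subtree of depth at most $n$, let $\partial T_n$ be the set of vertices at depth exactly $n$, and let $T^v$ be the subtree of descendants of $v$. A superscript $\partial$ on a measure or message on $T_n$ means that the wired set is $\partial T_n$. Put
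\[
    b:=d\ph,
    \qquad\text{so that}\qquad
    p>\ps\iff b>1 .
\]
For $j\ge0$ define
\[
    \pi_j:=\frac{\Pp(N=j+1)}{d},
    \qquad
    s_j:=\sum_{i\ge j}\pi_i .
\]
Then $\sum_js_j=\sum_j(j+1)\pi_j=1$. Let $(J,J')$ have the law
\begin{equation}
\label{eq:JJ}
    \Pp(J=j,\,J'=j')=\pi_{j+j'} .
\end{equation}
Both $J$ and $J'$ have law $(s_j)$, and $\Pp(J+J'=j)=(j+1)\pi_j$.

\begin{definition}
The offspring law has \emph{increasing failure rate} (IFR) if $h_j:=\pi_j/s_j$ is nondecreasing on $\{j\ge0:s_j>0\}$.
\end{definition}

We need the ordered form of the spine decomposition~\cite{LPP}. It follows by induction on $n$, because the expected number of children with $j$ siblings on the left and $j'$ on the right is $\Pp(N=j+j'+1)=d\pi_{j+j'}$.

\begin{fact}
\label{fact:spine}
For every nonnegative measurable $\Phi$,
\[
    \E\sum_{v\in\partial T_n}\Phi(T,v)=d^{\,n}\,\E\,\Phi(\widehat T,v_n),
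\]
where $\widehat T$ is built from a path $v_0,\dots,v_n$ as follows. For $k<n$, the vertex $v_k$ receives $J_k$ further children to the left of $v_{k+1}$ and $J_k'$ to the right, the pairs $(J_k,J_k')$ being independent with law~\eqref{eq:JJ}. These children, and $v_n$, are the roots of independent copies of $T$.
\end{fact}

\subsection{Wired DLR measures}

In this subsection $T$ is any fixed locally finite rooted tree. For $\omega\in\{0,1\}^{E(T)}$, let $A_n(\omega)$ be the set of $v\in\partial T_n$ that start an infinite open path in $T^v$.

\begin{definition}
A probability measure $\nu$ on $\{0,1\}^{E(T)}$ is a \emph{wired DLR measure} if, for every $n$, its conditional law on $E(T_n)$ given the other edges is almost surely $\mu_{T_n}^{A_n(\omega)}$.
\end{definition}

Every finite edge set lies in some $T_n$, so this is the usual definition~\cite{Haggstrom,Jonasson}. By monotonicity, the weak limits
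\[
    \mu^+_T:=\lim_{k\to\infty}\mu_{T_k}^{\partial},
    \qquad
    \mu^-_T:=\lim_{B\downarrow0}\lim_{k\to\infty}\mu_{T_k,B}
\]
exist. Every wired DLR measure is dominated by $\mu_T^+$. The next lemma is classical for $\mu_T^+$~\cite{Haggstrom}. The measure $\mu_T^-$ is needed only for the counterexample.

\begin{lemma}
\label{lem:exist}
Both $\mu_T^+$ and $\mu_T^-$ are wired DLR measures.
\end{lemma}

\begin{proof}
Fix $n$ and an increasing cylinder function $F$ with values in $[0,1]$. For $A\subseteq\partial T_n$, let $F[A]$ be the function of the edges outside $T_n$ obtained by integrating $F$ against $\mu_{T_n}^A$. It is increasing in $A$ and in those edges. It suffices to prove $\nu(F)=\nu(F[A_n])$ for $\nu=\mu_T^\pm$. For $j\ge n$, let $A_{n,j}$ be the set of $v\in\partial T_n$ joined to depth $j$ by an open path in $T^v$. Then $A_{n,j}\downarrow A_n$.

For $k\ge j$ we have
\[
    \mu_T^+(F[A_n])
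    \le\mu_{T_k}^\partial(F[A_{n,k}])
    =\mu_{T_k}^\partial(F)
    \le\mu_{T_k}^\partial(F[A_{n,j}]).
\]
Letting $k\to\infty$ and then $j\to\infty$ proves the claim for $\mu_T^+$.

Let $\nu_B:=\lim_k\mu_{T_k,B}$, with the ghost edges retained. Let $U_j$ be the set of $v\in\partial T_n$ whose open cluster in $T^v\cap T_j$ has an open ghost edge. Under $\mu_{T_k,B}$, condition on the tree edges outside $T_n$ and on the ghost edges at depth at least $n$. The resulting law on $E(T_n)$ is within total variation distance $\varepsilon_B:=e^{B|V(T_n)|}-1$ of $\mu_{T_n}^{U_k}$. Since $U_j\subseteq U_k\subseteq U_j\cup A_{n,j}$, letting $k\to\infty$ gives
\[
    \nu_B(F[U_j])-\varepsilon_B
    \le\nu_B(F)
    \le\nu_B(F[U_j\cup A_{n,j}])+\varepsilon_B .
\]
In the upper bound, let $B\downarrow0$, so that $\nu_B(U_j\neq\varnothing)\to0$, and then let $j\to\infty$. This gives $\mu_T^-(F)\le\mu_T^-(F[A_n])$. For the lower bound, note that when $B>0$ each ghost edge is open with conditional probability bounded away from zero. Hence $\bigcup_jU_j\supseteq A_n$ holds $\nu_B$-almost surely, and
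\[
    \nu_B(F)\ge\nu_B(F[A_n])-\varepsilon_B\ge\mu_T^-(F[A_n])-\varepsilon_B .
\]
Now let $B\downarrow0$.
\end{proof}

\section{Message recursion and influence along a path}
\label{sec:messages}

\subsection{Messages}

For $x,y\in[0,1]$ and $B\ge0$, set
\[
    x\oplus y
    :=\frac{x+y+(r-1)xy}{1+rxy}
    =1-\frac{(1-x)(1-y)}{1+rxy},
    \qquad
    \eta_B:=\frac{e^B-1}{e^B+r}.
\]
The increasing bijection $x\mapsto(1+rx)/(1-x)$ from $[0,1]$ to $[1,\infty]$ turns $\oplus$ into multiplication and sends $\eta_B$ to $e^B$. So $\oplus$ is commutative, associative and nondecreasing, it has identity $0$, and $\eta_B=\eta_{B/2}\oplus\eta_{B/2}$. A direct computation gives
\begin{equation}
\label{eq:difference}
    y\oplus x-y\oplus x'
    =\frac{(1-y)(1+ry)(x-x')}{(1+rxy)(1+rx'y)} .
\end{equation}

Fix $A\subseteq\partial T_n$. The \emph{message} $m_v=m_v^A$ is the probability that $v$ is connected to $\gh$ in the model on the subtree $T^v\cap T_n$. For $v\in\partial T_n$ it equals $1$ if $v\in A$, and $\eta_B$ otherwise. The following is the recursion of~\cite{BGGSVY,BG,BGPZ}, written in terms of connection probabilities.

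\begin{lemma}
\label{lem:recursion}
For $v$ at depth less than $n$,
\begin{equation}
\label{eq:recursion}
    m_v=\eta_B\oplus\bigoplus_{u\text{ child of }v}\ph\,m_u .
\end{equation}
Let $e\in E(T_n)$, and let $m,m'$ be the probabilities that its two endpoints are connected to $\gh$ in the model on $T_n-e$. Then
\begin{equation}
\label{eq:edge}
    \mu_{T_n,B}^A(e\text{ open})=\Psi(mm'),
    \qquad
    \Psi(a):=\frac{\ph\,(1+ra)}{1+r\ph a}.
\end{equation}
\end{lemma}

\begin{proof}
The branch formed by a child $u$, its subtree and the edge $vu$ has $vu$ as a bridge. In isolation it therefore joins $v$ to $\gh$ with probability $\ph m_u$. The ghost edge at $v$ does so with probability $\eta_B$. Suppose that two networks with connection probabilities $x$ and $y$ are glued at $v$ and $\gh$. Their weights multiply, up to a constant and an extra factor $q$ when both connect. The connection probability becomes $1-(1-x)(1-y)/(1+rxy)=x\oplus y$. This proves~\eqref{eq:recursion}.

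The two sides of $T_n-e$ share only the ghost, so they are independent, and the endpoints of $e$ are connected with probability $a=mm'$. The odds that $e$ is open are thus $\frac{p}{1-p}\bigl(a+\frac{1-a}{q}\bigr)=\frac{\ph}{1-\ph}(1+ra)$, which is~\eqref{eq:edge}.
\end{proof}

\subsection{The distributional recursion}

Equip the probability measures on $[0,1]$ with the $L^1$ Wasserstein distance $\W$. This is a compact metric space with the weak topology. If $\lambda\preceq\lambda'$, then $\W(\lambda,\lambda')=\mean\lambda'-\mean\lambda$. Define
\[
    \cR\lambda
    :=\text{the law of }\ \eta_B\oplus\bigoplus_{i=1}^N\ph\,m_i,
\]
where the $m_i$ have law $\lambda$ and all variables are independent. We treat $\ph\in(0,1)$, $r\ge0$ and $B\ge0$ as independent parameters. The map $\cR$ preserves $\preceq$ and is jointly continuous in $\lambda$ and the parameters. A fixed point is \emph{nontrivial} if it is not $\delta_0$. Let $\cR_0$ be the map with the same $\ph$ and with $r=B=0$.

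\begin{lemma}
\label{lem:perc}
Suppose $b>1$, and let $\vartheta>0$ be the probability that $o$ lies in an infinite cluster of Bernoulli$(\ph)$ percolation on $T$.
\begin{enumerate}[(i)]
    \item We have $\cR\lambda\succeq\cR_0\lambda$ for all $\lambda$, and every nontrivial fixed point of $\cR$ has mean at least $\vartheta$.
    \item The map $\cR_0$ has exactly one nontrivial fixed point $\lambda_0$, and $\cR_0^k\lambda\to\lambda_0$ for every $\lambda\ne\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The domination follows from $x\oplus y\ge1-(1-x)(1-y)$. Also $\mean\cR_0\lambda=\varphi(\mean\lambda)$, where $\varphi(a):=1-\E(1-\ph a)^N$. This function is increasing and concave, with $\varphi(0)=0$ and $\varphi'(0)=b>1$. Its unique positive fixed point is $\vartheta$, it satisfies $\varphi(a)>a$ on $(0,\vartheta)$, and its iterates from any $a\in(0,1]$ converge to $\vartheta$. This gives (i). The sequence $\cR_0^k\delta_1$ decreases to a fixed point $\lambda_0$ of mean $\vartheta$. For $\lambda\ne\delta_0$ we have $\cR_0^k\lambda\preceq\cR_0^k\delta_1$, and both means tend to $\vartheta$. This gives (ii).
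\end{proof}

\subsection{Influence along a path}

Fix $n\ge1$. A \emph{side set} is a sequence $S=(S_0,\dots,S_{n-1})$ of finite multisets of values in $[0,1]$. It records the inputs that arrive from the side at the successive vertices of a path. We write $S\sqcup S'$ for the levelwise union, and $y_k$ for the $\oplus$-sum of $S_k$. Given $z\in[0,1]$, put
\[
    z_n:=z,
    \qquad
    z_k:=y_k\oplus\ph z_{k+1}\quad(0\le k<n),
    \qquad
    F_S(z):=z_0 .
\]
Thus $F_S(z)$ is the message at the top of the path when $z$ is the message at the bottom.

Let $\chi_0,\dots,\chi_n$ be the stationary Markov chain on $\{-1,r\}$ with $\Pp(\chi_k=r)=1/q$ that, at each step, keeps its state with probability $\ph$ and is otherwise resampled. Then $\E\chi_k=0$ and $\E[\chi_{k+1}\mid\chi_k]=\ph\chi_k$. Define
\[
    Z_S(z):=\E\Bigl[(1+z\chi_n)\prod_{k<n}\prod_{x\in S_k}(1+x\chi_k)\Bigr],
    \qquad
    g(S):=\frac{\prod_{k<n}\prod_{x\in S_k}(1-x)(1+rx)}{Z_S(0)^2}.
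\]

\begin{lemma}
\label{lem:path}
For all side sets $S,S'$ and all $z,z'\in[0,1]$:
\begin{enumerate}[(i)]
    \item $g(S\sqcup S')\le g(S)g(S')$;
    \item $g(S)$ is a continuous function of $(y_0,\dots,y_{n-1},\ph,r)$, and $g(S)\le q^n$;
    \item $|F_S(z)-F_S(z')|\le\ph^{\,n}g(S)|z-z'|$ and $F_S(z)-F_S(0)\ge q^{-1}\ph^{\,n}g(S)z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transition kernel is monotone, so the chain can be realised as an increasing function of independent uniform variables. By Harris' inequality~\cite{Harris}, increasing functions of the chain are positively correlated. Each factor $1+x\chi_k$ is increasing, takes values in $[0,q]$, and has mean one. Therefore
\begin{equation}
\label{eq:harris}
    Z_S(0)\ge1,
    \qquad
    Z_{S\sqcup S'}(0)\ge Z_S(0)Z_{S'}(0),
    \qquad
    1\le\frac{Z_S(z)}{Z_S(0)}\le q .
\end{equation}
The middle inequality is (i).

For $\chi\in\{-1,r\}$ we have $\chi^2=(r-1)\chi+r$, and hence
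\begin{equation}
\label{eq:merge}
    (1+x\chi)(1+y\chi)=(1+rxy)\bigl(1+(x\oplus y)\chi\bigr).
\end{equation}
Replacing two values $x,y$ at one level by $x\oplus y$ thus divides both the numerator and the denominator of $g$ by $(1+rxy)^2$. We may therefore assume $S_k=\{y_k\}$ for every $k$. Then (ii) follows from $Z_S(0)\ge1$.

Integrating out $\chi_n,\chi_{n-1},\dots$ in turn and using~\eqref{eq:merge} gives $Z_S(z)=\prod_{k<n}(1+r\ph y_kz_{k+1})$. Applying~\eqref{eq:difference} at each level, we obtain
\[
    F_S(z)-F_S(z')
    =\ph^{\,n}g(S)\,(z-z')\,\frac{Z_S(0)^2}{Z_S(z)Z_S(z')}.
\]
Now (iii) follows from the last part of~\eqref{eq:harris}.
\end{proof}

For two laws $\lambda_1,\lambda_2$, define
\[
    \Gamma_n(\lambda_1,\lambda_2):=b^{\,n}\,\E g(S),
\]
where $S$ is the following random side set. Its $k$th level contains $\eta_B$, together with $J_k$ values $\ph m$ with $m\sim\cR^{n-k-1}\lambda_2$ and $J_k'$ values $\ph m$ with $m\sim\cR^{n-k-1}\lambda_1$. The pairs $(J_k,J_k')$ have law~\eqref{eq:JJ}, and all choices are independent.

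\begin{lemma}
\label{lem:lipschitz}
The quantity $\Gamma_n$ is jointly continuous in $(\lambda_1,\lambda_2,r,B)$, and
\[
    \W(\cR^n\lambda_1,\cR^n\lambda_2)\le\Gamma_n(\lambda_1,\lambda_2)\,\W(\lambda_1,\lambda_2).
\]
\end{lemma}

\begin{proof}
Continuity follows from Lemma~\ref{lem:path}(ii), by conditioning on the pairs $(J_k,J_k')$ and using dominated convergence. For the bound, attach to the vertices $v\in\partial T_n$ independent copies $(z_v^1,z_v^2)$ of an optimal coupling of $\lambda_1$ and $\lambda_2$. Compute the root value by~\eqref{eq:recursion}, and change the boundary values from $z^1_v$ to $z^2_v$ one at a time, from left to right. By Lemma~\ref{lem:path}(iii), the change at $v$ moves the root value by at most $\ph^{\,n}g(S^v)|z_v^1-z_v^2|$. Here $S^v$ is the current side set along the path to $v$, and it does not involve $(z_v^1,z_v^2)$. Sum over $v$ and apply Fact~\ref{fact:spine}.
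\end{proof}

\section{A halving inequality}
\label{sec:halving}

In this section the offspring law is IFR. The results do not involve the random-cluster model.

\subsection{An inequality of Carleman type}

Weighted inequalities for geometric means have a long history; see~\cite{JPW}. We need one with constant exactly $1$, since it will be applied at each of $n$ levels.

\begin{lemma}
\label{lem:carleman}
Let $w_0,w_1,\ldots\ge0$, and put $G_k:=(w_0w_1\cdots w_k)^{1/(k+1)}$. Then
\begin{equation}
\label{eq:carleman}
    \sum_{k\ge0}(k+1)\pi_kG_k^2\le\Bigl(\sum_{j\ge0}s_jw_j\Bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The variable $\min\{N,M+1\}$ is again IFR, and its mean $d_M$ tends to $d$. The inequality for this variable bounds the sum over $k<M$ in~\eqref{eq:carleman} by $(d/d_M)(\sum_js_jw_j)^2$. So we may assume that $s_M>0=s_{M+1}$ for some $M$.

Let $\Lambda$ be the maximum of the left side of~\eqref{eq:carleman} over the compact set $\{w\in[0,\infty)^{M+1}:\sum_js_jw_j=1\}$. Taking $w\equiv1$ shows $\Lambda\ge1$, and we must show $\Lambda\le1$. Let $w$ be a maximiser.

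\emph{Step 1: $w$ is nonincreasing.}
Since $\Lambda>0$, we have $w_0>0$. Let $K$ be the largest index with $w_0,\dots,w_K>0$. Then $G_k=0$ for $k>K$. Also $w_j=0$ for $j>K$, since otherwise setting these coordinates to zero and rescaling would increase the objective. The Lagrange conditions in $w_0,\dots,w_K$ read
\begin{equation}
\label{eq:lagrange}
    \Lambda s_jw_j=\sum_{k=j}^K\pi_kG_k^2,
    \qquad0\le j\le K,
\end{equation}
where the multiplier is identified by summing over $j$. Put $u_k:=G_k^2/(\Lambda w_k)$ for $k\le K$, and $a_k:=\log(w_k/w_{k+1})$ for $k<K$. The case $j=K$ of~\eqref{eq:lagrange} gives $h_Ku_K=1$, so $u_K\ge1$. For $k<K$, subtracting consecutive equations gives $(1-h_k)w_{k+1}=(1-h_ku_k)w_k$. Here $h_k<1$, so $h_ku_k<1$ and
\[
    a_k=a(h_k,u_k),
    \qquad
    a(h,u):=\log\frac{1-h}{1-hu}.
\]
The function $a$ is nondecreasing in $u$. For $u\ge1$ it is nonnegative and nondecreasing in $h$, and for $u\le1$ it is nonincreasing in $h$. The definition of $G_k$ gives $\log(G_k^2/G_{k+1}^2)=\overline a_k$, where
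\[
    \overline a_k:=\sum_{j=0}^k\frac{2(j+1)}{(k+1)(k+2)}\,a_j
\]
is a weighted average of $a_0,\dots,a_k$. Consequently,
\begin{equation}
\label{eq:ustep}
    \log u_{k+1}-\log u_k=a_k-\overline a_k,
    \qquad k<K .
\end{equation}

Suppose that $1>u_0\ge\dots\ge u_k$ for some $k<K$. Since $(h_j)$ is nondecreasing, $a_0\ge\dots\ge a_k$, and~\eqref{eq:ustep} gives $u_{k+1}\le u_k$. By induction, $u_0<1$ would force $u_K<1$. Hence $u_0\ge1$. Similarly, if $1\le u_0\le\dots\le u_k$ for some $k<K$, then $0\le a_0\le\dots\le a_k$ and so $u_{k+1}\ge u_k$. By induction all $a_k$ are nonnegative, which proves Step~1.

\emph{Step 2: the inequality for nonincreasing $w$.}
Let $t_j:=\Pp(J\ge j)$. The ratio
\[
    \frac{t_j}{s_j}=\sum_{i=j}^{M}\ \prod_{l=j}^{i-1}(1-h_l)
\]
is nonincreasing in $j\le M$. Hence so is $t_{j+1}/t_j=1-s_j/t_j$. As $t_0=1$, it follows that
\[
    \Pp(J\ge j,\,J'\ge j')=t_{j+j'}\le t_jt_{j'} .
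\]
Writing $w_J=w_0-\sum_{j=1}^M(w_{j-1}-w_j)\mathbf 1_{\{J\ge j\}}$, and likewise for $J'$, we deduce that $\operatorname{Cov}(w_J,w_{J'})\le0$. Finally, the AM--GM inequality gives $(k+1)G_k^2\le\sum_{j=0}^kw_jw_{k-j}$. Therefore
\[
    \Lambda\le\E[w_Jw_{J'}]\le(\E w_J)^2=1 . \qedhere
\]
\end{proof}

\subsection{Random halves of a side set}

We recall the inequality of Finner~\cite{Finner}.

\begin{fact}
\label{fact:finner}
Let $\xi_1,\dots,\xi_k$ be independent. For each $I\subseteq\{1,\dots,k\}$, let $f_I\ge0$ be a bounded function of $(\xi_i)_{i\in I}$, and let $c_I>0$. If $\sum_{I\ni i}c_I=1$ for every $i$, then
$\E\prod_If_I^{c_I}\le\prod_I(\E f_I)^{c_I}$.
\end{fact}

A \emph{random half} of a multiset with $k$ elements is obtained by choosing a size uniformly from $\{0,\dots,k\}$, and then a uniform subset of that size. A random half $S^\circ$ of a side set $S$ is obtained by doing this independently at each level. The complement $S\setminus S^\circ$ has the same law as $S^\circ$. For a positive function $f$ of side sets, let
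\[
    \cG f(S):=\exp\bigl(\E^\circ\log f(S^\circ)\bigr),
\]
where $\E^\circ$ averages over the choice of the half only.

Fix a law $\sigma$ on $[0,1)$. Let $X$ and $L$ be random side sets with independent levels and independent values of law $\sigma$. The level sizes are distributed as $J+J'$ for $X$, and as $J$ for $L$. They represent all side branches of the spine, and those on its left.

\begin{proposition}
\label{prop:halving}
For every bounded, positive, measurable function $f$ of side sets with values in $[0,1)$,
\[
    \E\bigl[\cG f(X)^2\bigr]\le\bigl(\E f(L)\bigr)^2 .
\]
\end{proposition}

\begin{proof}
First let $n=1$. Let $\xi_1,\xi_2,\ldots$ be independent with law $\sigma$, and put $w_j:=\E f(\{\xi_1,\dots,\xi_j\})$. We have
\[
    \cG f(\{\xi_1,\dots,\xi_k\})^2
    =\prod_{I\subseteq\{1,\dots,k\}}f(\{\xi_i:i\in I\})^{c_I},
    \qquad
    c_I:=\frac{2}{(k+1)\binom k{|I|}} .
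\]
Each index belongs to a random half with probability $1/2$, so $\sum_{I\ni i}c_I=1$. By Fact~\ref{fact:finner}, the expectation of this product is at most $\prod_{j\le k}w_j^{2/(k+1)}=G_k^2$. Averaging over $k$ with weights $(k+1)\pi_k$ and applying Lemma~\ref{lem:carleman} proves the case $n=1$.

For $n>1$ we tensorise by Minkowski's inequality, as in proofs of hypercontractivity~\cite{Beckner}. Write $X=(X_0,X')$, $L=(L_0,L')$ and $\cG=\cG_0\cG'$, separating level $0$ from the others. Then
\[
    \E\bigl[\cG f(X)^2\bigr]
    \le\E_{X'}\Bigl[\bigl(\E_{L_0}\cG'f(L_0,X')\bigr)^2\Bigr]
    \le\Bigl(\E_{L_0}\sqrt{\E_{X'}\bigl[\cG'f(L_0,X')^2\bigr]}\Bigr)^2
    \le\bigl(\E f(L)\bigr)^2 .
\]
The three steps use the case $n=1$, Minkowski's integral inequality, and the induction hypothesis.
\end{proof}

\section{Fixed points and weak spatial mixing}
\label{sec:fixed}

\subsection{Stability of every nontrivial fixed point}

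\begin{proposition}
\label{prop:stable}
Let the offspring law be IFR, let $B\ge0$, and let $\lambda$ be a nontrivial fixed point of $\cR$. Then
\[
    \Gamma_n(\lambda,\lambda)\le q^2b^{-n}
    \qquad\text{for every }n\ge1 .
\]
\end{proposition}

\begin{proof}
Take $\sigma$ to be the law of $\ph m$ with $m\sim\lambda$, and let $X$ and $L$ be as in Section~\ref{sec:halving}. Let $H$ be the side set with the single value $\eta_{B/2}$ at each level, and put $f(S):=g(H\sqcup S)$. This function is bounded, and it is positive when all values are less than $1$. Since $\cR\lambda=\lambda$ and $\eta_B=\eta_{B/2}\oplus\eta_{B/2}$,
\[
    \Gamma_n(\lambda,\lambda)=b^{\,n}\,\E g(H\sqcup H\sqcup X).
\]
By Lemma~\ref{lem:path}(i), $g(H\sqcup H\sqcup X)\le f(X^\circ)f(X\setminus X^\circ)$ for every choice of $X^\circ$. Averaging the logarithms gives $g(H\sqcup H\sqcup X)\le\cG f(X)^2$. Proposition~\ref{prop:halving} now yields
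\begin{equation}
\label{eq:square}
    \Gamma_n(\lambda,\lambda)\le b^{\,n}\bigl(\E f(L)\bigr)^2 .
\end{equation}

It remains to bound $\E f(L)$. Give the vertices $v\in\partial T_n$ independent inputs $z_v\sim\lambda$, and give each vertex of smaller depth two inputs equal to $\eta_{B/2}$. The root value computed from these inputs by~\eqref{eq:recursion} has law $\lambda$. Start with all inputs replaced by $0$, so that the root value is $0$. Switch them on one at a time during a left-to-right depth-first traversal of $T_n$. At a vertex of depth less than $n$, one input is switched on when the traversal first arrives and the other when it finally leaves. No step decreases the root value.

Consider the step at which $z_v$ is switched on. The subtrees to the left of the path to $v$ are entirely on, and those to the right are entirely off. Each strict ancestor of $v$ has exactly one of its two inputs on. The side set is therefore $H\sqcup L^v$, where $L^v$ lists the values $\ph m_u$ sent by the left siblings along the path. By Lemma~\ref{lem:path}(iii), the step raises the root value by at least $q^{-1}\ph^{\,n}f(L^v)z_v$.

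A subtree that is entirely on has a message of law $\lambda$, whatever its height. Summing over $v\in\partial T_n$ and using Fact~\ref{fact:spine}, we obtain
\[
    \mean\lambda\ \ge\ q^{-1}b^{\,n}\,\E f(L)\,\mean\lambda .
\]
Since $\mean\lambda>0$, this gives $\E f(L)\le qb^{-n}$. Insert this bound in~\eqref{eq:square}.
\end{proof}

\subsection{Uniqueness and attractivity}

\begin{theorem}
\label{thm:fixed}
Let the offspring law be IFR, and let $q\ge1$, $p>\ps$ and $B\ge0$. Then $\cR$ has exactly one nontrivial fixed point $\lambda^*$. It depends continuously on $(p,B)\in(\ps,1)\times[0,\infty)$. For every $\lambda\ne\delta_0$,
\begin{equation}
\label{eq:rate}
    \limsup_{k\to\infty}\W(\cR^k\lambda,\lambda^*)^{1/k}\le\frac1{d\ph} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Uniqueness.}
Keep $\ph$, and hence $b>1$, fixed, and let $\tau=(r,B)$ vary over $[0,\infty)^2$. Write $\cR_\tau$ for the recursion and $\mathcal F(\tau)$ for its set of nontrivial fixed points. By Lemma~\ref{lem:perc}(i) and continuity of $\cR$,
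\begin{equation}
\label{eq:closed}
    \tau_i\to\tau,\quad\lambda_i\in\mathcal F(\tau_i),\quad\lambda_i\to\lambda
    \qquad\Longrightarrow\qquad
    \lambda\in\mathcal F(\tau).
\end{equation}
We claim that $|\mathcal F(\tau)|$ is finite and locally constant.

Fix $\tau_0$, and choose $n$ so that $q^2b^{-n}<1/4$ for the corresponding $q$. Let $\lambda\in\mathcal F(\tau_0)$. By Proposition~\ref{prop:stable} and Lemma~\ref{lem:lipschitz}, there is a closed ball $U_\lambda\not\ni\delta_0$ about $\lambda$ on which $\cR_\tau^n$ is $\frac12$-Lipschitz for all $\tau$ near $\tau_0$. In particular $\lambda$ is isolated in the compact set $\mathcal F(\tau_0)$. So this set is finite, and we may take the balls to be disjoint.

As $\tau\to\tau_0$ we have $\cR_\tau^n\lambda\to\lambda$. Thus, for $\tau$ near $\tau_0$, the map $\cR_\tau^n$ sends $U_\lambda$ into itself and has a unique fixed point $\lambda_\tau$ there. Moreover $\W(\lambda_\tau,\lambda)\le2\W(\cR_\tau^n\lambda,\lambda)\to0$. The law $\cR_\tau\lambda_\tau$ is also fixed by $\cR_\tau^n$ and also tends to $\lambda$. It therefore equals $\lambda_\tau$ for $\tau$ near $\tau_0$. So each ball contains exactly one element of $\mathcal F(\tau)$. By~\eqref{eq:closed} and compactness, there is no element outside the balls when $\tau$ is near $\tau_0$. This proves the claim.

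The parameter set is connected, and $|\mathcal F(0,0)|=1$ by Lemma~\ref{lem:perc}(ii). Hence $|\mathcal F(\tau)|=1$ for every $\tau$. Since $\vartheta$ is nondecreasing in $\ph$, property~\eqref{eq:closed} also holds when $\ph$ varies in $(1/d,1)$. Together with compactness and uniqueness, this gives the continuity of $\lambda^*$.

\emph{Attractivity.}
By Lemma~\ref{lem:perc}, $\cR\lambda_0\succeq\lambda_0$. So $\cR^j\lambda_0$ increases and $\cR^j\delta_1$ decreases. Both limits are fixed points dominating $\lambda_0$, so both equal $\lambda^*$. For $\lambda\ne\delta_0$,
\[
    \cR^j\cR_0^k\lambda\preceq\cR^{j+k}\lambda\preceq\cR^j\delta_1 .
\]
Letting $k\to\infty$ and then $j\to\infty$ shows that $\cR^k\lambda\to\lambda^*$. Fix any $n$. Proposition~\ref{prop:stable} and Lemma~\ref{lem:lipschitz} now give
\[
    \W(\cR^{k+n}\lambda,\lambda^*)\le2q^2b^{-n}\,\W(\cR^k\lambda,\lambda^*)
\]
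for all large $k$. The left side of~\eqref{eq:rate} is thus at most $(2q^2)^{1/n}/b$. Let $n\to\infty$.
\end{proof}

\begin{corollary}[Weak spatial mixing]
\label{cor:wsm}
Let the offspring law be IFR, and let $q\ge1$, $p>\ps$, $B=0$ and $\alpha\in(0,1]$. For each $n$, let $A\subseteq\partial T_n$ be a random set whose conditional law given $T_n$ dominates that of a Bernoulli$(\alpha)$ subset. Then
\[
    0\le
    \E\Bigl[\mu_{T_n}^\partial(o\leftrightarrow\partial T_n)-\mu_{T_n}^A(o\leftrightarrow A)\Bigr]
    \le(d\ph)^{-n+o(n)} .
\]
\end{corollary}

\begin{proof}
The quantity in brackets is $m_o^\partial-m_o^A\ge0$. By monotonicity its expectation is at most $\mean\cR^n\delta_1-\mean\cR^n\Ber(\alpha)$. Apply~\eqref{eq:rate} to both terms.
\end{proof}

\begin{remark}
\label{rem:rate}
Let $q=1$ and $B=0$, and let $N$ be geometric on $\{0,1,\dots\}$. The mean of the message then evolves under $\varphi(a)=ba/(1+ba)$, whose derivative at $\vartheta=1-1/b$ is $1/b$. So equality can hold in~\eqref{eq:rate}.
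\end{remark}

\section{Uniqueness and non-uniqueness of the wired tree measure}
\label{sec:dlr}

\subsection{Offspring laws with increasing failure rate}

\begin{theorem}
\label{thm:dlr}
Let $T$ be a Galton--Watson tree with an IFR offspring law of mean $d>1$, and let $q\ge1$ and $p>\ps$. Almost surely, $\mu_T^+$ is the only wired DLR measure on $T$.
\end{theorem}

\begin{proof}
Existence is Lemma~\ref{lem:exist}. Given $T$, let $\zeta$ be Bernoulli$(\ph)$ percolation on $T$, and write $\E_\zeta$ for the expectation over $\zeta$ alone. Under a wired DLR measure $\nu$, each edge is open with conditional probability at least $\ph$. So $\nu$ dominates the law of $\zeta$. The set $A_n(\omega)$ is increasing in $\omega$. Hence, for $e\in E(T_n)$,
\begin{equation}
\label{eq:sandwich}
    \E_\zeta\,\mu_{T_n}^{A_n(\zeta)}(e\text{ open})
    \le\nu(e\text{ open})
    \le\mu_T^+(e\text{ open})
    \le\mu_{T_n}^\partial(e\text{ open}).
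\end{equation}
The two outer terms do not depend on $\nu$. We show that their difference tends to zero for almost every $T$.

Under the joint law of $(T,\zeta)$, and given $T_n$, the set $A_n(\zeta)$ is a Bernoulli$(\vartheta)$ subset of $\partial T_n$. For $R\le n$ put
\[
    D_{R,n}(T):=\E_\zeta\sum_{v\in\partial T_R}\bigl(m_v^\partial-m_v^{A_n(\zeta)}\bigr)\ge0,
\]
with messages computed in $T_n$. Then
\[
    \E D_{R,n}=d^{\,R}\bigl(\mean\cR^{n-R}\delta_1-\mean\cR^{n-R}\Ber(\vartheta)\bigr),
\]
which is summable in $n$ by Theorem~\ref{thm:fixed}. So, almost surely, $D_{R,n}\to0$ for every $R$.

Fix such a tree and an edge $e\in E(T_R)$. By Lemma~\ref{lem:recursion}, the probability that $e$ is open is a Lipschitz function of $(m_v)_{v\in\partial T_R}$, and this function does not depend on $n$ or on the wired set. The gap in~\eqref{eq:sandwich} therefore tends to zero. Thus every wired DLR measure $\nu$ has the same one-edge marginals as $\mu_T^+$. Since $\nu\preceq\mu_T^+$, a monotone coupling shows that $\nu=\mu_T^+$.
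\end{proof}

\subsection{A counterexample with two atoms}

For $q>2$, the binary tree has a nontrivial fixed point at values of $p$ slightly below its own threshold. Adding rare vertices of very high degree moves $\ps$ below such a value, while acting on the other vertices only as a weak field.

\begin{theorem}
\label{thm:counter}
For every $q>2$ there are an integer $K$, an offspring law on $\{2,K\}$, and $p\in(\ps,1)$, such that almost surely $\mu_T^-$ and $\mu_T^+$ are distinct wired DLR measures.
\end{theorem}

\begin{proof}
Here $r>1$. Put $x:=(r-1)/(4r)$, and choose $p$ so that
\[
    \ph=\frac{1+rx^2}{2+(r-1)x}.
\]
Since $rx^2=(r-1)x/4$, we have $\ph<1/2$. The number $m_*:=x\oplus x$ equals $x/\ph$, so $m_*=\ph m_*\oplus\ph m_*$. Choose $a\in(0,m_*)$ and $\varepsilon>0$ so small that
\[
    2\varepsilon+2\ph a+(r-1)a^2\le a .
\]
Choose an integer $K>1/(\varepsilon\ph)$. Let $N=K$ with probability $\varepsilon$, and $N=2$ otherwise. Then $d\ph>1$, so $p>\ps$.

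Let $m_v^+$ and $m_v^-$ be the monotone limits of the messages along the approximations defining $\mu_T^+$ and $\mu_T^-$. Every vertex has at least two children, so induction on~\eqref{eq:recursion} gives $m_v^+\ge m_*$ for all $v$.

Now take $B>0$ with $q\eta_B\le\varepsilon$. By~\eqref{eq:difference}, $y\oplus\eta_B\le y+\varepsilon$. Also $y\oplus y'\le y+y'+(r-1)yy'$. Bounding the message by $1$ when $N=K$, we see that $\mean\lambda\le a$ implies
\[
    \mean\cR\lambda\le2\varepsilon+2\ph a+(r-1)a^2\le a .
\]
With an empty wired set the recursion starts from $\eta_B\le a$. Hence $\E m_o^-\le a<m_*$, and so $\Pp(m_o^-<m_*)>0$. Generation $n$ roots at least $2^n$ independent copies of $T$. Almost surely, therefore, some $v\ne o$ has $m_v^-<m_*\le m_v^+$.

Let $e$ be the edge from $v$ to its parent. Let $u^\pm$ be the corresponding limits of the probability that the parent is connected to $\gh$ when $e$ is deleted. At each field $B$, wiring $\partial T_n$ gives an upper bound for this probability. Letting $B\downarrow0$ and then $n\to\infty$ gives $u^-\le u^+$. Also $u^+\ge\ph m_*>0$, because the parent has another child. Since $\Psi$ is strictly increasing, \eqref{eq:edge} gives
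\[
    \mu_T^-(e\text{ open})=\Psi(m_v^-u^-)<\Psi(m_v^+u^+)=\mu_T^+(e\text{ open}).
\]
Both measures are wired DLR measures by Lemma~\ref{lem:exist}.
\end{proof}

\section{Sparse random graphs}
\label{sec:graphs}

Let $D$ be a degree variable with $0<\E D<\infty$, and let $\Pp(N=j)=(j+1)\Pp(D=j+1)/\E D$. We consider finite graphs $G_k=(V_k,E_k)$ with $2|E_k|/|V_k|\to\E D$. We assume that they converge locally, from a uniform vertex, to the Galton--Watson tree with offspring $D$ at the root and $N$ elsewhere. These assumptions hold in probability for $G(k,d/k)$, where $N$ is Poisson$(d)$, and for configuration models~\cite{Hofstad}. The conclusions below then hold in probability, by passing to almost surely convergent subsequences. If $D$ is log-concave, then so is $N$.

For $e\in E_k$, let $G_k(e,n)$ be the subgraph induced by the vertices within distance $n$ of an endpoint of $e$. Let $\mu_{e,n}^\partial$ be the measure on this subgraph with field $B$ and with the vertices at distance exactly $n$ wired. The degrees are uniformly integrable. So, for a uniform edge $e$, the graph $G_k(e,n)$ converges in law to two independent copies of $T_n$ with their roots joined by an edge.

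\begin{theorem}
\label{thm:graphs}
Suppose that $N$ is IFR with mean $d>1$, and let $q\ge1$ and $B\ge0$. For $p>\ps$ put $\rho(p,B):=\E\Psi(mm')$, where $m$ and $m'$ are independent with law $\lambda^*$.
\begin{enumerate}[(i)]
    \item On $(\ps,1)$, the free energy $|V_k|^{-1}\log Z_{G_k,B}$ converges to a continuously differentiable function of $p$, with derivative
    \[
        \frac{\E D}{2}\cdot\frac{\rho(p,B)-p}{p(1-p)} .
    \]
    \item For every $p>\ps$ and every $R$,
    \[
        \lim_{n\to\infty}\limsup_{k\to\infty}\frac1{|E_k|}\sum_{e\in E_k}
        \Bigl\|\mu_{G_k,B}\big|_{G_k(e,R)}-\mu_{e,n}^\partial\big|_{G_k(e,R)}\Bigr\|_{\mathrm{TV}}=0 .
    \]
\end{enumerate}
\end{theorem}

The passage from the free energy to the local limit uses an idea of Montanari, Mossel and Sly~\cite{MMS}: the energy density already identifies an extremal state.

\begin{proof}
Let $P_k(p,B)$ be the free energy, and let $\rho_k(p,B)$ be the expected fraction of open edges. Compare $\mu_{G_k,B}$ with the free and wired measures on $G_k(e,n)$, and use~\eqref{eq:edge}. Every limit point of $\rho_k$ then lies between the two values of $\E\Psi(mm')$ obtained by drawing $m,m'$ independently from $\cR^n\delta_{\eta_B}$, or from $\cR^n\delta_1$. If $B>0$, both laws tend to $\lambda^*$ by Theorem~\ref{thm:fixed}. Thus $\rho_k\to\rho$ for $B>0$ and $p>\ps$.

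Differentiating~\eqref{eq:model} gives
\[
    \partial_pP_k=\frac{|E_k|}{|V_k|}\cdot\frac{\rho_k-p}{p(1-p)} .
\]
The last fraction is bounded by $r$ in absolute value, because $\ph\le\rho_k\le p$. At $p=1$, the free energy is the average over $v\in V_k$ of $|C_v|^{-1}\log(1+re^{-B|C_v|})$, where $C_v$ is the component of $v$ in $G_k$. By local convergence it has a limit $P(1,B)$. For $B>0$ and $p>\ps$, dominated convergence gives
\begin{equation}
\label{eq:pressure}
    \lim_{k\to\infty}P_k(p,B)=P(1,B)-\frac{\E D}2\int_p^1\frac{\rho(t,B)-t}{t(1-t)}\,dt .
\end{equation}
We have $|P_k(p,B)-P_k(p,0)|\le B$, and $\rho$ is continuous by Theorem~\ref{thm:fixed}. So~\eqref{eq:pressure} extends to $B=0$, which proves (i). The function $P_k-\frac{|E_k|}{|V_k|}\log(1-p)$ is convex in $\log\frac p{1-p}$, and its limit is differentiable. Its derivatives therefore converge, and $\rho_k\to\rho$ for $B=0$ as well.

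For (ii), put $\delta_j(f):=\mu_{f,j}^\partial(f\text{ open})-\mu_{G_k,B}(f\text{ open})\ge0$ for $f\in E_k$. By what we have shown, the average of $\delta_j$ over $E_k$ tends to zero as $k\to\infty$ and then $j\to\infty$. If $f$ is an edge of $G_k(e,R)$, then $G_k(f,n-R)\subseteq G_k(e,n)$. By a monotone coupling and comparison of wired sets, the total variation distance at $e$ is therefore at most
\[
    \sum_{f\in E(G_k(e,R))}\delta_{n-R}(f).
\]
Call $e$ good if $G_k(e,2R+1)$ has at most $M$ edges. Each $f$ appears in this sum for at most $M$ good edges $e$. Hence the average in (ii) is at most the fraction of edges that are not good, plus $M$ times the average of $\delta_{n-R}$. Let $k\to\infty$, then $n\to\infty$, and then $M\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS}
A.~Basak, A.~Dembo and A.~Sly.
Potts and random cluster measures on locally regular-tree-like graphs.
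arXiv:2312.16008.

\bibitem{Beckner}
W.~Beckner.
Inequalities in Fourier analysis.
\emph{Ann. of Math.} 102 (1975), 159--182.

\bibitem{BB}
F.~Bencs and M.~Borb\'enyi.
Local weak limits of the random-cluster model.
arXiv:2612.19376.

\bibitem{BBC}
F.~Bencs, M.~Borb\'enyi and P.~Csikv\'ari.
Random cluster model on regular graphs.
\emph{Comm. Math. Phys.} 399 (2023), 203--248.

\bibitem{BGGSVY}
A.~Blanca, A.~Galanis, L.~A. Goldberg, D.~\v Stefankovi\v c, E.~Vigoda and K.~Yang.
Sampling in uniqueness from the Potts and random-cluster models on random regular graphs.
\emph{SIAM J. Discrete Math.} 34 (2020), 742--793.

\bibitem{BG}
A.~Blanca and R.~Gheissari.
Sampling from Potts on random graphs of unbounded degree via random-cluster dynamics.
\emph{Ann. Appl. Probab.} 33 (2023). arXiv:2107.10246.

\bibitem{BGPZ}
A.~Blanca, R.~Gheissari, H.~Park and X.~Zhang.
Uniqueness and mixing in the low-temperature random-cluster model on trees and random graphs.
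arXiv:2604.20693.

\bibitem{CH}
V.~H. Can and R.~van der Hofstad.
Random cluster models on random graphs.
arXiv:2503.17636.

\bibitem{CGGMSZ}
Z.~Chen, A.~Galanis, L.~A. Goldberg, X.~Mifsud, P.~Smolarova and X.~Zhang.
Fast mixing for low-temperature Potts models via Poisson trees.
arXiv:2607.29495.

\bibitem{DM}
A.~Dembo and A.~Montanari.
Ising models on locally tree-like graphs.
\emph{Ann. Appl. Probab.} 20 (2010), 565--592.

\bibitem{DMSS}
A.~Dembo, A.~Montanari, A.~Sly and N.~Sun.
The replica symmetric solution for Potts models on $d$-regular graphs.
\emph{Comm. Math. Phys.} 327 (2014), 551--575.

\bibitem{DMS}
A.~Dembo, A.~Montanari and N.~Sun.
Factor models on locally tree-like graphs.
\emph{Ann. Probab.} 41 (2013), 4162--4213.

\bibitem{Finner}
H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{FK}
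C.~M. Fortuin and P.~W. Kasteleyn.
On the random-cluster model. I.
\emph{Physica} 57 (1972), 536--564.

\bibitem{GGS}
A.~Galanis, L.~A. Goldberg and P.~Smolarova.
Low-temperature sampling on sparse random graphs.
In \emph{Proceedings of ICALP}, 2025.

\bibitem{Grimmett}
G.~Grimmett.
\emph{The Random-Cluster Model}.
Springer, 2006.

\bibitem{GJ}
G.~Grimmett and S.~Janson.
Branching processes, and random-cluster measures on trees.
\emph{J. Eur. Math. Soc.} 7 (2005), 253--281.

\bibitem{Haggstrom}
O.~H\"aggstr\"om.
The random-cluster model on a homogeneous tree.
\emph{Probab. Theory Related Fields} 104 (1996), 231--253.

\bibitem{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{Hofstad}
R.~van der Hofstad.
\emph{Random Graphs and Complex Networks, Volume 2}.
Cambridge University Press, 2024.

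\bibitem{JPW}
M.~Johansson, L.-E. Persson and A.~Wedestig.
Carleman's inequality: history, proofs and some new generalizations.
\emph{J. Inequal. Pure Appl. Math.} 4 (2003), Article 53.

\bibitem{Jonasson}
J.~Jonasson.
The random cluster model on a general graph and a phase transition characterization of nonamenability.
\emph{Stochastic Process. Appl.} 79 (1999), 335--354.

\bibitem{LPP}
R.~Lyons, R.~Pemantle and Y.~Peres.
Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes.
\emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{MMS}
A.~Montanari, E.~Mossel and A.~Sly.
The weak limit of Ising models on locally tree-like graphs.
\emph{Probab. Theory Related Fields} 152 (2012), 31--51.

\end{thebibliography}

\end{document}
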